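\documentclass[fontsize=11pt, paper=a4, numbers=noenddot]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setkomafont{sectioning}{\normalcolor\bfseries}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem*}{Remark}

\title{The attainable set of the Schr\"odinger equation for critical and for time-integrable potentials}
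\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponents for which the states attainable from $\psi_0\in L^2(\R^d)$ with potentials $V\in L^p_tL^q_x$ are covered by countably many compact sets. This is so in the whole range where the Cauchy problem is well posed, except for $(p,q)=(1,\infty)$. At this point the equation is exactly controllable: any two states of equal norm can be joined, in any time, by a potential with $\int\|V(t)\|_\infty\,\ud t\le 4\pi+\eps$. If the potentials are in addition required to be Bochner integrable, the attainable set is again meagre.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{eq:SE}
 \ui\partial_t\psi_V=(-\Delta+V(t,x))\psi_V,\qquad \psi_V(0)=\psi_0\in L^2(\R^d),
\end{equation}
and ask which states $\psi_V(t)$ occur when $\psi_0$ is given and the real potential $V$ runs through a space $L^p_tL^q_x$.

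The classical answer concerns potentials $u(t)B(x)$ with a fixed bounded profile $B$. Ball, Marsden and Slemrod~\cite{BMS} showed, in an abstract setting, that the states attainable with $u\in L^p_{\mathrm{loc}}$, $p>1$, lie in a countable union of compact sets. By Baire's theorem, most states are then out of reach. They conjectured that the same holds for $p=1$. This was proved by Boussa\"{\i}d, Caponigro and Chambrion~\cite{BCC}, and non-linear versions are due to Chambrion and Thomann~\cite{CT} and to Dirr~\cite{Dirr}.

Lampart~\cite{Lampart} found that on $\R^d$ the profile need not be fixed. Using local smoothing, he proved that the states attainable with arbitrary $V\in L^p_tL^\infty_x$, $p>1$, form a countable union of compact sets. He proved the same for the trajectories $t\mapsto|\psi_V(t)|^2$, the $V$-representable densities of time-dependent density functional theory. He also indicated an extension to $L^p_tL^q_x$ with $q\ge2$, $q>d$ and $2/p+d/q<2$. These conditions leave out the scaling-critical potentials, the Coulomb singularity in three dimensions, and the case $p=1$. We are not aware of later results on these cases.

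Our first result gives the exact range of Lampart's theorem. Its conclusion holds for $p>1$, $q>d/2$ and $2/p+d/q\le2$, and for no other exponents.

Our main result concerns $p=1$, where the analogy with scalar controls breaks down. With $V\in L^1_tL^\infty_x$, \emph{every} state of the correct norm is attained exactly, in \emph{any} time, and at a cost bounded by an absolute constant. No regularity or decay of the two states is needed. The potentials we construct are smooth except at three instants, but they oscillate faster and faster at spatial infinity. Our third result shows that some such behaviour is unavoidable. The attainable set is meagre if $V$ decays at infinity, and also if $V$ belongs to the Bochner space $L^1([0,T],L^\infty(\R^d))$. The two usual meanings of ``$L^1$ in time, bounded in space'' thus lead to opposite answers.

The closest positive result is that of Beauchard and Pozzoli~\cite{BP}, who proved small-time \emph{approximate} controllability on $\R^d$, with $d+1$ scalar controls. Exact controllability is known in spaces of more regular functions on an interval or a circle, see e.g.\ Beauchard and Laurent~\cite{BL} and Nersesyan~\cite{Ners}. These results rest on linearisation, which we do not use. Instead we make infinitely many corrections. Each of them sends a small part of the wave far away, reshapes it there, and brings it back. The reshaping needs a potential of size one, however small the correction is. But different corrections can use disjoint regions of space during the same interval of time, so in $L^1_tL^\infty_x$ this price is paid only once.

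Two ingredients of this construction are familiar. The resonant coupling of two waves is the rotating wave approximation of quantum control~\cite{Chambrion}, or Bragg diffraction in optics~\cite{Kogelnik}. The use of a large phase and the free flow to rearrange a density is central to~\cite{BP}.

\section{Results}

Throughout, $d\ge1$, $I=[0,T]$ and $S(t)=\ue^{\ui t\Delta}$. We write $\|\cdot\|$ for the norm of $L^2=L^2(\R^d)$ and for the operator norm, and $\cS$ for the unit sphere of $L^2$. We take $\psi_0\in\cS$ and consider positive times; negative times reduce to these by complex conjugation. Potentials are real unless we say otherwise.

The space $L^p_tL^q_x$ consists of the measurable functions on $I\times\R^d$ for which
\[
 \|V\|_{p,q}:=\big\|\,t\mapsto\|V(t,\cdot)\|_{L^q(\R^d)}\big\|_{L^p(I)}<\infty .
\]
For $p,q>1$ it is the dual of $L^{p'}_tL^{q'}_x$, see~\cite{BePa}. In particular, for $p>1$ the space $L^p_tL^\infty_x$ is the space $M^p(I)$ of~\cite{Lampart}. The Bochner space $L^1(I,L^\infty)$ is a proper subspace of $L^1_tL^\infty_x$, namely the closure of the functions that are piecewise constant in time.

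\begin{definition}
A pair $(p,q)\in[1,\infty]^2$ is \emph{admissible} if $q>d/2$ and $2/p+d/q\le2$.
\end{definition}

The only admissible pair with $p=1$ is $(1,\infty)$. We call $(a,b)$ a Strichartz pair if $2<a\le\infty$, $2\le b\le\infty$ and $2/a+d/b=d/2$. For any two such pairs we have the Strichartz estimates (see~\cite{KT})
\begin{equation}\label{eq:Str}
 \|S(\cdot)f\|_{a,b}\le C\|f\|,\qquad \|\cI F\|_{\tilde a,\tilde b}\le C\|F\|_{a',b'},
\end{equation}
where $\cI F(t):=-\ui\int_0^tS(t-s)F(s)\,\ud s$. If $(p,q)$ is admissible, then $(a,b)=(4q/d,2q')$ is a Strichartz pair, the exponent $p_*(q)=(1-\frac d{2q})^{-1}\le p$ is finite, and
\begin{equation}\label{eq:Holder}
 \|V\psi\|_{a',b'}\le\|V\|_{p_*(q),q}\|\psi\|_{a,b}.
\end{equation}
Given finitely many admissible pairs $(p_j,q_j)$, let $X\subset C^0(I,L^2)$ be the closure of $C_c(I\times\R^d)$ in the norm $\|\cdot\|_{\infty,2}+\sum_j\|\cdot\|_{a_j,b_j}$. We set $K_V\psi=\cI(V\psi)$ and read~\eqref{eq:SE} as $\psi_V=S(\cdot)\psi_0+K_V\psi_V$. The following is well known~\cite{Yajima,DPV}.

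\begin{lemma}\label{lem:wp}
Let $V=\sum_jV_j$, where the $V_j$ may be complex and $\|V_j\|_{p_j,q_j}\le R$. Then $1-K_V$ is invertible on $X$, and the inverse is bounded in terms of $R$, $T$ and the exponents. In particular, \eqref{eq:SE} has a unique solution in $X$. If $V$ is real, $\|\psi_V(t)\|$ is constant.
\end{lemma}
\begin{proof}
By~\eqref{eq:Str}, \eqref{eq:Holder} and density, $S(\cdot)\psi_0\in X$ and $K_V$ is bounded on $X$. Divide $I$ into a bounded number of intervals on which all the norms $\|V_j\|_{p_*(q_j),q_j}$ are small, and apply the contraction principle on each in turn. Conservation of the norm is clear for bounded potentials and follows in general by approximation.
\end{proof}

For $V\in L^1_tL^\infty_x$ we denote the unitary propagator by $U_V(t,s)$. Duhamel's formula gives
\begin{equation}\label{eq:Lip}
 \|U_{V+W}(t,s)f-U_V(t,s)f\|\le\|WU_V(\cdot,s)f\|_{1,2}\le\|W\|_{1,\infty}\|f\|.
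\end{equation}

Let $\mathcal V_T$ be the set of all finite sums of potentials on $[0,T]$ that belong to admissible spaces with $p>1$, and put
\[
 \mathcal A=\{\psi_V(t)\mid 0\le t\le T<\infty,\ V\in\mathcal V_T\},\qquad
 \mathcal R_T=\{t\mapsto|\psi_V(t)|^2\mid V\in\mathcal V_T\}.
\]
For inadmissible exponents we only use potentials that are bounded on $[0,T']\times\R^d$ for every $T'<T$. We call them \emph{regular before $T$}. For these, the solution on $[0,T)$ is unambiguous.

\begin{thm}\label{thm:range}
Let $\psi_0\in\cS$ and $T>0$.
\begin{enumerate}[label=(\alph*)]
\item The sets $\mathcal A$ and $\mathcal R_T$ are contained in countable unions of compact subsets of $L^2$ and of $C^0(I,L^1(\R^d))$, respectively. They are equal to such unions if the exponent $q=1$, which is admissible only for $d=1$, is omitted from the definition of $\mathcal V_T$.
\item Let $(p,q)$ be inadmissible, and let $V$ run through the potentials in $L^p_tL^q_x$ that are regular before $T$. Then the limit $\lim_{t\uparrow T}\psi_V(t)$ in $L^2$ fails to exist for some $V$. The limits that do exist are not contained in any countable union of compact sets.
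\end{enumerate}
\end{thm}

One pair remains, and it is the subject of our main theorem.

\begin{thm}\label{thm:control}
Let $\psi_0,\psi_1\in\cS$ and $T,\eps>0$. There is a potential $V\in L^1_tL^\infty_x$ with
\[
 \psi_V(T)=\psi_1,\qquad \int_0^T\|V(t)\|_\infty\,\ud t\le4\pi+\eps .
\]
It is smooth in $(t,x)$ for $t\notin\{T/4,T/2,3T/4\}$, and bounded outside any neighbourhood of these three times.
\end{thm}

\begin{corol}
Let $(p,q)$ be admissible. The set of states attainable with potentials in $L^p_tL^q_x$ equals $\cS$ if $(p,q)=(1,\infty)$. Otherwise it is meagre in $\cS$ and has empty interior.
\end{corol}
\begin{proof}
Compact subsets of the complete metric space $\cS$ are nowhere dense. The claim thus follows from Theorems~\ref{thm:range} and~\ref{thm:control} and Baire's theorem.
\end{proof}

The last theorem describes what is left of the obstruction when $p=1$. Let $\mathcal D$ be the closed subset of $C^0(I,L^1(\R^d))$ consisting of the paths of probability densities that start at $|\psi_0|^2$.

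\begin{thm}\label{thm:meagre}
Let $\psi_0\in\cS$.
\begin{enumerate}[label=(\alph*)]
\item Consider all $T>0$ and all $V=V_1+V_2\in L^1_tL^\infty_x$ such that $V_1\in L^1(I,L^\infty)$ and $\|\one_{\{|x|>R\}}V_2\|_{1,\infty}<1/3$ for some $R$. The resulting states $\psi_V(T)$ form a meagre subset of $\cS$.
\item For each $T>0$, the set $\{\psi_V(T)\mid V\in L^1(I,L^\infty)\}$ is not contained in a countable union of compact sets.
\item For each $T>0$, the set $\{|\psi_V|^2\mid V\in L^1_tL^\infty_x\}$ is meagre in $\mathcal D$, but is not contained in a countable union of compact sets.
\end{enumerate}
\end{thm}

By dominated convergence, (a) includes every $V\in L^1_tL^\infty_x$ that tends to zero as $|x|\to\infty$ for almost every $t$.

\begin{rem*}
We add some comments on the scope of these statements.
\begin{enumerate}
\item The cost: The curve $S(-t)\psi_V(t)$ in $\cS$ has length at most $\|V\|_{1,\infty}$. Reaching $-S(T)\psi_0$ therefore costs at least $\pi$. We do not know the best constant in Theorem~\ref{thm:control}.
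\item Integrability in time: Theorem~\ref{thm:control} fails under any fixed condition $\int_I\Psi(\|V(t)\|_\infty)\,\ud t<\infty$ with $\Psi\ge0$ and $\Psi(r)/r\to\infty$. Indeed, the potentials for which this integral is at most $R$ are uniformly approximated in $L^1_tL^\infty_x$ by their truncations. By~\eqref{eq:Lip} and Proposition~\ref{prop:compact} below, they reach a pre-compact set.
\item Singular potentials: Theorem~\ref{thm:range}(a) covers finitely many Coulomb centres in $\R^3$ moving along arbitrary measurable paths, since $|x|^{-1}\in L^2+L^\infty$. For inadmissible exponents we prove that well-posedness and compactness fail, and make no claim about controllability.
\end{enumerate}
\end{rem*}

\section{Proof of Theorem~\ref{thm:range}}

As in~\cite{Lampart}, we begin with the linearised problem. We pass to the full solution through the Dyson series, following~\cite{BCC}.

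\begin{lemma}\label{lem:lin}
Let $(a,b)$ be a Strichartz pair, $r>a'$, and $B$ a closed ball. Let $E$ be the space of functions in $L^r_tL^{b'}_x$ supported in $I\times B$. Then $\Gamma F=\int_IS(-s)F(s)\,\ud s$ defines a compact operator $E\to L^2$, and $\cI:E\to X$ is compact.
\end{lemma}
\begin{proof}
We may lower $r$ so that $2\le r'<a$. In
\[
 \|\Gamma F\|^2=\iint\langle F(t),S(t-s)F(s)\rangle\,\ud s\,\ud t
\]
insert a continuous cutoff in $t-s$ that equals one near zero and is supported in $[-\delta,\delta]$. We have $\|S(t)\|_{L^{b'}\to L^b}\le C|t|^{-2/a}$ and $|t|^{-2/a}\in L^{r'/2}_{\mathrm{loc}}$. By Young's inequality, the part near the diagonal is thus $o(1)\|F\|_E^2$ as $\delta\to0$. The other part is a quadratic form with a continuous kernel on $(I\times B)^2$. A bounded sequence in $E$ has a subsequence $F_n$ that converges weakly as measures, and this form tends to zero on $F_n-F_m$ as $n,m\to\infty$. Hence $\Gamma F_n$ is a Cauchy sequence.

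Now divide $I$ into $n$ intervals $I_k=[s_k,s_{k+1}]$ of equal length. For $t\in I_k$,
\[
 \cI F(t)=-\ui S(t)\Gamma(\one_{[0,s_k]}F)+\cI(\one_{I_k}F)(t).
\]
Let $(\tilde a,\tilde b)$ be any Strichartz pair. The first terms together define a compact operator $E\to L^{\tilde a}_tL^{\tilde b}_x$. Since $\tilde a\ge r$, the function formed by the second terms has norm at most
\[
 C\big\|(\|\one_{I_k}F\|_{a',b'})_k\big\|_{\ell^{\tilde a}}\le C(T/n)^{1/a'-1/r}\|F\|_E .
\]
So $\cI$ is compact for each of the norms that define $X$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $(p_j,q_j)$ be finitely many admissible pairs with $p_j>1$, and let $\mathcal B=\{\sum_jV_j\mid\|V_j\|_{p_j,q_j}\le R\}$. Then $\{\psi_V\mid V\in\mathcal B\}$ is pre-compact in $X$. It is compact if all $q_j>1$.
\end{prop}
\begin{proof}
We have $q_j\ge b_j'$. Also $p_j>a_j'$, because $a_j'=2p_*/(p_*+1)$ with $p_*=p_*(q_j)\le p_j$, and $p_j>1$. By Lemma~\ref{lem:lin}, the set $\{K_V\phi\mid V\in\mathcal B\}$ is therefore pre-compact for $\phi\in C_c(I\times\R^d)$. Such $\phi$ are dense in $X$, and the $K_V$ are uniformly bounded. Hence $\{K_V\phi\mid V\in\mathcal B,\ \phi\in\mathcal K\}$ is pre-compact whenever $\mathcal K\subset X$ is. By induction, each term of the series
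\[
 \psi_V=\sum_{k\ge0}K_V^kS(\cdot)\psi_0
\]
ranges over a pre-compact set. Lemma~\ref{lem:wp} bounds $(1-zK_V)^{-1}$ uniformly for $|z|\le2$ and $V\in\mathcal B$, so Cauchy's estimate gives $\|K_V^k\|_{X\to X}\le C2^{-k}$. The series thus converges uniformly on $\mathcal B$, which proves pre-compactness.

Suppose that all $q_j>1$, and let $V^n\in\mathcal B$. Along a subsequence, the components of $V^n$ converge weakly-$*$ to those of some $V\in\mathcal B$, and $\psi_{V^n}\to\psi$ in $X$. Testing the integral equation against a Schwartz function, we can pass to the limit and find $\psi=\psi_V$.
\end{proof}

To deduce part (a), we note that countably many pairs suffice to generate $\mathcal V_T$. For $q=\infty$ we may take $p$ rational, and for $q<\infty$ we may take $p=p_*(q)$. If $q$ is irrational, choose rational numbers with $\max(1,d/2)<q_1<q<q_2$, and split $V$ according to whether $|V|$ exceeds $\lambda(t)=\|V(t)\|_q^{p_*(q)}$ or not. The two parts have $L^{q_i}$-norms at most $\lambda(t)^{1/p_*(q_i)}$, $i=1,2$, and $\lambda\in L^1(I)$. Part (a) now follows from Proposition~\ref{prop:compact}, since the maps $(t,\psi)\mapsto\psi(t)$ and $\psi\mapsto|\psi|^2$ are continuous.

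For part (b) we use a collapsing potential well. Rescaled bound states were used in~\cite{DPV} to disprove Strichartz estimates for supercritical potentials. Take $0\le\rho\in C_c^\infty(\R^d)$, $\rho\ne0$. Then $h=(1-\Delta)^{-1}\rho$ is a positive Schwartz function, $W=-\rho/h\in C_c^\infty$, and $(-\Delta+W)h=-h$. For $-1\le t<0$ put $\lambda=|t|^\beta$ and
\[
 Z(t,x)=\lambda^{-2}W(x/\lambda),\qquad
 u(t,x)=\lambda^{-d/2}h(x/\lambda)\exp\Big(\frac{\ui\dot\lambda|x|^2}{4\lambda}+\ui\int_{-1}^t\lambda^{-2}\Big).
\]
We have $\|Z(t)\|_q=C|t|^{\beta(d/q-2)}$. As $(p,q)$ is inadmissible, we can fix $\beta\in(\frac12,\frac23)$ such that $Z\in L^p_tL^q_x$. Note that also $Z\in L^1_tL^2_x$.

\begin{lemma}\label{lem:collapse}
Let $\phi\in\cS$ and $\eps>0$. For all small $\tau>0$ there is a potential $Y(t,x)=Z(t,x-x_0-tv)$ on $[-\tau,0)$ such that $\psi(t)=U_Y(t,-\tau)\phi$ satisfies $\|\psi(t)-S(t+\tau)\phi\|\le\eps$ and has no accumulation point in $L^2$ as $t\uparrow0$.
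\end{lemma}
\begin{proof}
For any Schwartz function $\tilde\phi$ and any $x_0,v$, Duhamel's formula gives
\[
 \|\psi(t)-S(t+\tau)\phi\|\le2\|\phi-\tilde\phi\|+\sup_s\|S(s)\tilde\phi\|_\infty\int_{-\tau}^0\|Z(s)\|\,\ud s .
\]
This proves the first claim. A calculation shows that $(\ui\partial_t+\Delta-Z)u=-\ddot\lambda|x|^2u/(4\lambda)$. The norm of the right side is $C|t|^{2\beta-2}$, which is integrable. So $U_Z(-\tau,t)u(t)$ has a limit $u_*$ as $t\uparrow0$, and $\|u_*\|=\|h\|\neq0$. The phase space translates of $u_*$ span a dense subspace, so one of them is not orthogonal to $\phi$. Let $Y$ and $\tilde u$ be the corresponding Galilei transforms of $Z$ and $u$. Then $\langle\tilde u(t),\psi(t)\rangle$ has a non-zero limit, while $\tilde u(t)\rightharpoonup0$. This excludes accumulation points.
\end{proof}

Placing $Y$ on $[T-\tau,T)$ gives a solution without a limit. (The second claim of the lemma needs no smallness of $\tau$.) Now let $\mathcal K_1,\mathcal K_2,\dots$ be compact sets, and put $T_k=(1-2^{-k})T$. We define $V$ successively on the intervals $[T_{k-1},T_k]$ and write $\phi_k=S(T-T_k)\psi_V(T_k)$. At time $T_{k-1}$ we switch on the potential of Lemma~\ref{lem:collapse}, with $\tau<T_k-T_{k-1}$ and
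\[
 \eps=2^{-k}\min\big(\{1\}\cup\{\operatorname{dist}(\phi_j,\mathcal K_j)\mid 1\le j<k\}\big).
\]
If $p<\infty$, we take $\tau$ so small that its norm in $L^p_tL^q_x$ is at most $2^{-k}$. By the lemma, there is a time before the collapse at which $S(T-t)\psi_V(t)\notin\mathcal K_k$. From then until $T_k$ we set $V=0$, so that $\phi_k\notin\mathcal K_k$. The resulting potential lies in $L^p_tL^q_x$ and is regular before $T$. By the choice of $\eps$, $\psi_V(t)$ converges as $t\uparrow T$, and the limit lies in none of the $\mathcal K_j$. This proves Theorem~\ref{thm:range}.

\section{Proof of Theorem~\ref{thm:control}}

We will work with approximate solutions whose errors are small only because they oscillate. Put $\cL=\ui\partial_t+\Delta$ and, on a given interval $[s_1,s_2]$,
\[
 [F]=\sup_{t}\Big\|\int_{s_1}^tS(t-s)F(s)\,\ud s\Big\| .
\]
By Duhamel's formula we have, for any smooth, compactly supported $z$,
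\begin{equation}\label{eq:corrector}
 [F]\le2\|z\|_{\infty,2}+\|F-\cL z\|_{1,2}.
\end{equation}
Moreover, $(\cL-V)u=F$ implies
\begin{equation}\label{eq:stab}
 \|u(s_2)-U_V(s_2,s_1)u(s_1)\|\le(1+\|V\|_{1,\infty})[F].
\end{equation}
Indeed, if $\cL v=F$ and $v(s_1)=0$, then $\|v\|_{\infty,2}=[F]$ and $(\cL-V)(u-v)=Vv$. We will also use the identity
\begin{equation}\label{eq:WKB}
 \ue^{-\ui\Theta}\cL(B\ue^{\ui\Theta})=-(\partial_t\Theta+|\nabla\Theta|^2)B+\ui\partial_tB+2\ui\nabla\Theta\cdot\nabla B+\ui B\Delta\Theta+\Delta B .
\end{equation}

\begin{definition}
A \emph{lens} is a smooth real function $\Phi$ on a bounded open set $\Omega\subset\R^d$ such that the Hessian $\Phi''$ is positive definite, $\nabla\Phi$ is injective, and $|\nabla\Phi|$ is bounded above and away from zero. For $g\in L^2(\Omega)$ we define functions on $\Omega^*=\nabla\Phi(\Omega)$ by
\[
 \Phi^*(\nabla\Phi(z))=z\cdot\nabla\Phi(z)-\Phi(z),\qquad (Jg)(\nabla\Phi(z))=g(z)\det\Phi''(z)^{-1/2}.
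\]
All these functions are extended by zero. The \emph{profile} of $(\Phi,g)$ at time $t\ne0$ is
\[
 a[\Phi,g](t,y)=|2t|^{-d/2}|Jg|(y/2t).
\]
\end{definition}

Note that $|Jg|^2\,\ud\xi$ is the image of the measure $|g|^2\,\ud x$ under $\nabla\Phi$. We consider states $f+\ue^{\ui N\Phi}g$ with $N\to\infty$, and construct two operations on the pair $(f,g)$. The first is the rotation
\[
 (f,g)\mapsto(f_\alpha,g_\alpha):=(f\cos\alpha-g\sin\alpha,\ f\sin\alpha+g\cos\alpha).
\]

\begin{lemma}\label{lem:grating}
Let $\Phi$ be a lens, $\alpha\in\R$ and $\tau=N^{-7/4}$. There are potentials $G_N$ on $[0,\tau]$ with $\|G_N\|_{1,\infty}\le2|\alpha|$ such that, for all $f,g\in L^2(\Omega)$,
\[
 \lim_{N\to\infty}\big\|S(-\tau)U_{G_N}(\tau,0)(f+\ue^{\ui N\Phi}g)-(f_\alpha+\ue^{\ui N\Phi}g_\alpha)\big\|=0 .
\]
\end{lemma}
\begin{proof}
Fix $0\le c\in C_c^\infty((0,1))$ with integral one, and put
\[
 \gamma(t)=\alpha\int_0^{t/\tau}c,\qquad\theta=N\Phi-tN^2|\nabla\Phi|^2,\qquad G_N=-2\dot\gamma\,\one_\Omega\sin\theta .
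\]
By unitarity we may assume $f,g\in C_c^\infty(\Omega)$. Let $k$ be a fixed integer and let $B(t)$ be supported in a fixed compact subset of $\Omega$. Since $tN^3\le N^{5/4}$, the identity~\eqref{eq:WKB} gives
\[
 \cL(B\ue^{\ui k\theta})=\ue^{\ui k\theta}\big(\ui\partial_tB-k(k-1)N^2|\nabla\Phi|^2B\big)+O\big(N^{5/4}\|B(t)\|_{C^2}\big).
\]
Let $u=f_{\gamma(t)}+\ue^{\ui\theta}g_{\gamma(t)}$. As $G_N=\ui\dot\gamma(\ue^{\ui\theta}-\ue^{-\ui\theta})$ on $\Omega$, we find
\[
 (\cL-G_N)u=F+O(N^{5/4}),\qquad F=\ui\dot\gamma\big(\ue^{-\ui\theta}f_\gamma-\ue^{2\ui\theta}g_\gamma\big).
\]
Both terms of $F$ have $k(k-1)=2$. Thus $z=-F/(2N^2|\nabla\Phi|^2)$ satisfies $z=O(N^{-1/4})$ and $\cL z=F+O(N^{3/2})$. The time interval has length $N^{-7/4}$, so~\eqref{eq:corrector} and~\eqref{eq:stab} yield
\[
 U_{G_N}(\tau,0)(f+\ue^{\ui N\Phi}g)=f_\alpha+\ue^{\ui\theta(\tau)}g_\alpha+O(N^{-1/4})
\]
in $L^2$. The same formula with angle zero shows that the right side equals $S(\tau)(f_\alpha+\ue^{\ui N\Phi}g_\alpha)+O(N^{-1/4})$.
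\end{proof}

The second operation acts on the fast component once it has travelled a distance of order $N$. We first describe this component there.

\begin{lemma}\label{lem:far}
Let $\Phi$ be a lens and $g\in L^2(\Omega)$. There is a measurable function $A$, independent of $N$, with $|A|=a[\Phi,g]$, such that for each $t\ne0$
\[
 S(t)(\ue^{\ui N\Phi}g)(x)=N^{-d/2}A(t,y)\exp\Big(\ui N^2\frac{|y|^2}{4t}-\ui N\Phi^*\Big(\frac y{2t}\Big)\Big)+o(1)
\]
in $L^2(\R^d_x)$, where $y=x/N$.
\end{lemma}
\begin{proof}
Put $g_t(z)=\ue^{\ui|z|^2/4t}g(z)$ and $A(t,y)=\ue^{\ui\pi d/4}(2\ui t)^{-d/2}(Jg_t)(y/2t)$. The left side and the main term are then linear isometries in $g$, so we may assume $g\in C_c^\infty(\Omega)$. The left side is
\[
 (4\pi\ui t)^{-d/2}\ue^{\ui N^2|y|^2/4t}\int\ue^{\ui N(\Phi(z)-z\cdot y/2t)}g_t(z)\,\ud z .
\]
Multiply it by $N^{d/2}$ and divide by the exponential in the statement. By stationary phase, the result converges to $A(t,y)$ for every $y$. Its norm in $L^2(\R^d_y)$ is $\|g\|=\|A(t)\|$, so it also converges in $L^2$.
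\end{proof}

The next lemma turns a wave leaving one lens into a wave converging to another, provided their profiles match. The size of the potential does not depend on the lenses.

\begin{lemma}\label{lem:mirror}
Let $V$ be a bounded potential with bounded support, and let $0\le w\in C_c^\infty((s_1,s_2))$ with $\int w=\pi/2$. Let $\Phi_j$ be lenses and $g_j\in L^2(\Omega_j)$, $j=1,2$, with
\[
 \|a[\Phi_1,g_1](t-s_1)-a[\Phi_2,g_2](t-s_2)\|\le\delta\qquad\text{for }t\in\supp w .
\]
Then there are $c>0$ and potentials $M_N$ with $|M_N|\le2w(t)$, supported in $cN\le|x|\le N/c$, such that for all $f\in L^2$
\[
 \limsup_{N\to\infty}\big\|U_{V+M_N}(s_2,s_1)(f+\ue^{\ui N\Phi_1}g_1)-U_V(s_2,s_1)f-\ue^{\ui N\Phi_2}g_2\big\|\le C\delta .
\]
The constant $C$ depends only on $\|V\|_{1,\infty}$.
\end{lemma}
\begin{proof}
Let $u_j(t)=S(t-s_j)(\ue^{\ui N\Phi_j}g_j)$ and $y=x/N$. By Lemma~\ref{lem:far} and dominated convergence, we have in $L^1_tL^2_x$
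\[
 u_j=N^{-d/2}|A_j|\ue^{\ui\Theta_j}+o(1),\qquad\Theta_j=N^2\phi_j+N\chi_j+\arg A_j .
\]
Here $|A_j|=a[\Phi_j,g_j](t-s_j,y)$, $\phi_j=|y|^2/(4(t-s_j))$ and $\chi_j=-\Phi_j^*(y/(2(t-s_j)))$. In particular, $\|Vu_j\|_{1,2}\to0$. The functions $\phi_j$ and $\chi_j$ are smooth on the open set
\[
 \mathcal O=\Big\{(t,y)\ \Big|\ w(t)>0,\ \frac y{2(t-s_j)}\in\Omega_j^*\text{ for }j=1,2\Big\},
\]
on which $|y|$ is bounded above and away from zero. Put
\[
 \theta=\Theta_2-\Theta_1,\qquad M_N=-2w\,\one_{\mathcal O}\sin\theta .
\]
The support of $M_N$ moves to infinity, so $\|M_NU_V(\cdot,s_1)f\|_{1,2}\to0$. By~\eqref{eq:Lip}, it remains to treat $f=0$.

Let $\gamma(t)=\int_{s_1}^tw$ and $u=u_1\cos\gamma+u_2\sin\gamma$. Then $u(s_j)=\ue^{\ui N\Phi_j}g_j$, and
\[
 (\cL-M_N)u=\ui w(u_2\cos\gamma-u_1\sin\gamma)-M_N(u_1\cos\gamma+u_2\sin\gamma).
\]
On the right we replace $u_j$ by $v_j=N^{-d/2}\min(|A_1|,|A_2|)\ue^{\ui\Theta_j}$. The error in $L^1_tL^2_x$ is at most $3\pi\delta+o(1)$. Since $v_2=\ue^{\ui\theta}v_1$ and $wv_j$ vanishes outside $\mathcal O$, what remains is
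\[
 F=\ui w\big(\ue^{-\ui\theta}v_1\cos\gamma-\ue^{\ui\theta}v_2\sin\gamma\big).
\]
By~\eqref{eq:stab}, it suffices to show that $[F]\to0$.

Each of the two terms of $F$ has the form $F_0=N^{-d/2}B(t,y)\ue^{\ui(N^2\phi+N\chi)}$. Here $B\in L^2(\mathcal O)$ and the real function $\chi\in C^\infty(\mathcal O)$ do not depend on $N$, and $\phi$ is $2\phi_1-\phi_2$ or $2\phi_2-\phi_1$. As $[F_0]\le C\|B\|_{L^2(\mathcal O)}$, we may assume $B\in C_c^\infty(\mathcal O)$. From $\partial_t\phi_j+|\nabla_y\phi_j|^2=0$ we obtain
\[
 E:=\partial_t\phi+|\nabla_y\phi|^2=2|\nabla_y(\phi_1-\phi_2)|^2=\frac{|y|^2}2\Big(\frac1{t-s_1}+\frac1{s_2-t}\Big)^2>0\quad\text{on }\mathcal O .
\]
By~\eqref{eq:WKB} and $\nabla_x=N^{-1}\nabla_y$, the function $z=-F_0/(N^2E)$ satisfies $\|z\|_{\infty,2}=O(N^{-2})$ and $\|\cL z-F_0\|_{\infty,2}=O(N^{-1})$. Now~\eqref{eq:corrector} gives $[F_0]\to0$.
\end{proof}

The profile of a diverging wave expands, and that of a converging wave contracts. To match them during an interval of time, we make them almost invariant under dilations. Given disjoint open balls $B_1,\dots,B_m$, we call a function \emph{simple} if it is a non-zero constant on each ball and vanishes elsewhere.

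\begin{lemma}\label{lem:lens}
Let $g_1,g_2,g_2',g_3$ be simple functions of equal norm, $\delta>0$, and $H\subset\R\setminus\{0\}$ compact. There are lenses $\Phi_1,\Phi_2,\Phi_3$, whose domains equal $\bigcup_kB_k$ up to null sets, such that for all $t,t'\in H$
\[
 \|a[\Phi_1,g_1](t)-a[\Phi_2,g_2](t')\|\le\delta,\qquad\|a[\Phi_2,g_2'](t)-a[\Phi_3,g_3](t')\|\le\delta .
\]
\end{lemma}
\begin{proof}
Let $B_k$ have centre $x_k$ and radius $r_k$, and put $\sigma(x)=k-1+(|x-x_k|/r_k)^d$ on $B_k$. For simple $g$, the image of $|g|^2\,\ud x$ under $\sigma$ is a measure $\mu_g$ on $[0,m]$ with a positive, piecewise constant density.

Let $\kappa$ be a piecewise affine increasing bijection of $[0,m]$, and $\Lambda>0$. Define $\Phi$, radial on each ball, by
\[
 \nabla\Phi(x)=\ue^{\Lambda\kappa(\sigma(x))}\frac{x-x_k}{|x-x_k|},\qquad x\in B_k .
\]
The length of this gradient increases with $|x-x_k|$, and its ranges on different balls are disjoint. So $\Phi$ is a lens once the centres and finitely many spheres are removed. The image of $|g|^2\,\ud x$ under $\nabla\Phi$ is radial. If $\nu$ is the density of $\kappa_*\mu_g$, extended by zero, and $c_d$ is the area of the unit sphere ($c_1=2$), it follows that
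\[
 |Jg(\xi)|^2=\frac{\nu(\Lambda^{-1}\log|\xi|)}{c_d\Lambda|\xi|^d},\qquad
 a[\Phi,g](t,y)^2=\frac{\nu(\Lambda^{-1}\log|y|-\Lambda^{-1}\log|2t|)}{c_d\Lambda|y|^d}.
\]
Two pairs $(\Phi,g)$ with the same $\Lambda$ and $\nu$ thus have profiles, at times $t$ and $t'$, at distance
\[
 \big\|\sqrt\nu(\cdot-\Lambda^{-1}\log|t/t'|)-\sqrt\nu\big\|_{L^2(\R)} .
\]
This tends to zero as $\Lambda\to\infty$, uniformly for $t,t'\in H$. It remains to choose $\kappa_2=\mathrm{id}$, and for $\kappa_1$ and $\kappa_3$ the increasing maps that transport $\mu_{g_1}$ to $\mu_{g_2}$ and $\mu_{g_3}$ to $\mu_{g_2'}$. These maps are piecewise affine.
\end{proof}

We can now carry out one correction. Put $t_j=jT/4$. Fix, once and for all, $w=w_1+w_2$ with $0\le w_j\in C_c^\infty((t_j,t_{j+1}))$ and $\int w_j=\pi/2$.

\begin{prop}\label{prop:step}
Let $V$ be a bounded potential with bounded support, $0<\beta\le1$ and $\delta,R>0$. There are potentials $G,M\in C_c^\infty((0,T)\times\R^d)$ such that:
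\begin{enumerate}[label=(\roman*)]
\item $G$ vanishes for $t\notin\bigcup_{j=1}^3[t_j,t_j+\delta]$, and $\|G\|_{1,\infty}\le2\pi+2\beta$. If $\|\psi_V(T)-\psi_1\|\le\beta^2$, then $\|G\|_{1,\infty}\le10\beta$.
\item $|M|\le2w(t)$, and $M$ vanishes for $|x|\le R$.
\item $\|\psi_{V+G+M}(T)-\psi_1\|\le\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f_j=U_V(t_j,0)\psi_0$ and $h_j=U_V(t_j,T)\psi_1$. Define $\alpha\in(0,\pi/2)$ and $g$ by
\[
 \tan\alpha=\frac{\|f_2\cos\beta-h_2\|}{\sin\beta},\qquad g=\frac{\cos\alpha}{\sin\beta}\,(f_2\cos\beta-h_2).
\]
Then $\|g\|=\sin\alpha$. The rotation by $\beta$ maps $(f_2\cos\alpha,g)$ to a pair $(h_2\cos\alpha,g')$, and $\|g'\|=\sin\alpha$ because rotations are isometric. We will realise the chain
\begin{equation}\label{eq:chain}
\begin{aligned}
 (f_1,0)&\xrightarrow{\ \alpha\ }(f_1\cos\alpha,f_1\sin\alpha)\longrightarrow(f_2\cos\alpha,g)\xrightarrow{\ \beta\ }(h_2\cos\alpha,g')\\
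 &\longrightarrow(h_3\cos\alpha,h_3\sin\alpha)\xrightarrow{\ -\alpha\ }(h_3,0).
\end{aligned}
\end{equation}
The labelled arrows are rotations at the times $t_1,t_2,t_3$. The other two will come from Lemma~\ref{lem:mirror}.

Let $\delta'>0$. There is a family of balls for which each of $f_1,f_2,g,g',h_2,h_3$ is within $\delta'$ of a simple function of the same norm. To see this, approximate them by step functions on a common grid of cubes, fill each cube up to a small measure with finitely many disjoint balls, perturb the values that vanish, and normalise. Apply Lemma~\ref{lem:lens} to the approximations of $f_1\sin\alpha$, $g$, $g'$, $h_3\sin\alpha$, with accuracy $\delta'$ and $H=\bigcup_j(\supp w-t_j)$. This fixes the lenses $\Phi_j$. A pair $(\phi,\phi')$ at time $t_j$ in~\eqref{eq:chain} stands for the state $\phi+\ue^{\ui N\Phi_j}\phi'$.

Let $G$ be the sum of the potentials of Lemma~\ref{lem:grating} for $(\Phi_1,\alpha)$, $(\Phi_2,\beta)$ and $(\Phi_3,-\alpha)$, shifted to the intervals $[t_j,t_j+\tau]$. Denote the corresponding operators $S(-\tau)U_{G_N}(\tau,0)$ by $\mathcal G_j$. Let $M=M_1+M_2$, with $M_j$ given by Lemma~\ref{lem:mirror} for $w_j$ on $[t_j,t_{j+1}]$. For large $N$, $M$ vanishes during the intervals $[t_j,t_j+\tau]$. Since $V$ is bounded, \eqref{eq:Lip} shows that $U_{V+G+M}(T,0)$ differs by $O(\tau)$ in norm from
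\[
 U_V(T,t_3)\,\mathcal G_3\,U_{V+M_2}(t_3,t_2)\,\mathcal G_2\,U_{V+M_1}(t_2,t_1)\,\mathcal G_1\,U_V(t_1,0).
\]
All factors are unitary. By Lemmas~\ref{lem:grating} and~\ref{lem:mirror}, each of the five inner ones realises its arrow in~\eqref{eq:chain} up to an error $C\delta'+o(1)$ as $N\to\infty$, where $C$ depends only on $V$. Choosing first $\delta'$ small and then $N$ large, we obtain (iii) with $\delta/2$, (ii) with $R+1$, and the support condition in (i).

Further, $\|G\|_{1,\infty}\le4\alpha+2\beta\le2\pi+2\beta$. If $\|f_2-h_2\|=\|\psi_V(T)-\psi_1\|\le\beta^2$, then
\[
 \alpha\le\frac{\beta^2+1-\cos\beta}{\sin\beta}\le2\beta ,
\]
which gives the bound $10\beta$.

Finally, each of the five pieces of $G$ and $M$ is the product of a smooth function of time, $2\dot\gamma$ or $2w_j$, and a function of modulus at most one with bounded support. We mollify the latter factors. This preserves the bounds. By~\eqref{eq:Lip} and dominated convergence, it changes the final state arbitrarily little.
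\end{proof}

To prove the theorem, assume $\eps\le1$ and set $\beta_k=2^{-k}\eps/20$ and $V_0=0$. Given $V_k$, apply Proposition~\ref{prop:step} with $\beta=\beta_k$, $\delta=\beta_{k+1}^2$ and a radius $R\ge k$ so large that all earlier $M_j$ are supported in $|x|<R$. Call the resulting potentials $G_k$ and $M_k$, and put $V_{k+1}=V_k+G_k+M_k$. Then $\|\psi_{V_k}(T)-\psi_1\|\le\beta_k^2$ for $k\ge1$.

The $M_k$ have disjoint supports. Hence, for all $k$,
\[
 |V_k(t,x)|\le m(t):=2w(t)+\sum_{j\ge0}\|G_j(t)\|_\infty,\qquad\int_0^Tm\le2\pi+2\pi+10\sum_{j\ge0}\beta_j=4\pi+\eps .
\]
Outside any neighbourhood of $t_1,t_2,t_3$, only finitely many $G_k$ are non-zero. The sum of the $M_k$ is locally finite. So $V_k$ converges pointwise to a potential $V$ with $|V|\le m$ and with the stated regularity. By~\eqref{eq:Lip} and dominated convergence,
\[
 \|\psi_{V_k}(T)-\psi_V(T)\|\le\|(V_k-V)\psi_V\|_{1,2}\to0 .
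\]
Thus $\psi_V(T)=\psi_1$, and Theorem~\ref{thm:control} is proved.

\section{Proof of Theorem~\ref{thm:meagre}}

The main point is that a potential which changes only a bounded number of times cannot bring a wave back from far away, as the potentials of Lemma~\ref{lem:mirror} do. The way we use this is reminiscent of Enss' separation of incoming and outgoing states~\cite{Enss}.

Fix $K\in\N$; constants may depend on it. Let $\mathcal W$ be the set of potentials on $[0,K]$ with $|W|\le K$ that are piecewise constant in time, with at most $K$ pieces. By Proposition~\ref{prop:compact}, together with translation and reversal of time,
\begin{equation}\label{eq:tight}
 \{U_W(t,s)f\mid W\in\mathcal W,\ s,t\in[0,K],\ f\in\mathcal K\}\quad\text{is pre-compact for compact }\mathcal K\subset L^2 .
\end{equation}
Write $\chi_L=\one_{\{|x|\le L\}}$ and $D=-\ui\nabla$. For a symbol $a(y,\eta)$, let $\Op_N(a)$ be the Weyl quantisation of $a(x/N,\xi/N)$. This is a semiclassical quantisation with parameter $N^{-2}$. Uniformly for $a,b$ in bounded subsets of $C_b^\infty(\R^{2d})$ we have~\cite[Thms.~4.18, 4.23, 5.1]{Zworski}
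\begin{equation}\label{eq:calc}
\begin{aligned}
 &\|\Op_N(a)\Op_N(b)-\Op_N(ab)\|=O(N^{-2}),\\
 &\|\Op_N(a)\|\le C_d\sup|a|+O(N^{-1}).
\end{aligned}
\end{equation}
Moreover, $S(-t)f(x/N)S(t)=\Op_N(f(y+2t\eta))$.

We first show that a localised wave with frequencies in a thin shell $|\xi|\approx N$ stays close to the sphere $|x|=2tN$. Fix $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Let $\zeta_\delta(t)$ denote multiplication by $\zeta((|x|^2/N^2-4t^2)/\delta)$.

\begin{lemma}\label{lem:shell}
For $\eps>0$ let $\phi_\eps$ be smooth, with values in $[0,1]$ and support in $\{|\log|\eta||\le3\eps\}$. Then, for all $\delta,L>0$,
\[
 \lim_{\eps\to0}\limsup_{N\to\infty}\sup_{W\in\mathcal W,\ 0\le t\le K}\big\|(1-\zeta_\delta(t))U_W(t,0)\phi_\eps(D/N)\chi_L\big\|=0 .
\]
\end{lemma}
\begin{proof}
Let $e_\delta(t)$ be the left side, with an upper limit in $\eps$ and with times restricted to $[0,t]$. Put $e=\sup_\delta e_\delta$. These functions are non-decreasing and at most one. We insert
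\[
 U_W(t,0)=S(t)-\ui\int_0^tS(t-s)\big\{W(s)(1-\zeta_{\delta'}(s))+\zeta_{\delta'}(s)W(s)\big\}U_W(s,0)\,\ud s .
\]
The free term contributes zero, by~\eqref{eq:calc}. Indeed, $\chi_L=\zeta(|x|^2/(\eps N)^2)\chi_L$ for large $N$, and for small $\eps$
\[
 \big(1-\zeta((|y+2t\eta|^2-4t^2)/\delta)\big)\,\phi_\eps(\eta)\,\zeta(|y|^2/\eps^2)=0 .
\]
The first term in the braces contributes at most $K\int_0^te$, by Fatou's lemma. By the Cauchy--Schwarz inequality, the second contributes at most $K^{3/2}\|H\|^{1/2}$, where
\[
 H=\int_0^t(1-\zeta_\delta(t))S(t-s)\zeta_{\delta'}(s)^2S(s-t)(1-\zeta_\delta(t))\,\ud s .
\]
Up to $O(N^{-2})$, this operator has the symbol
\[
 (1-\zeta(\varpi(t)/\delta))^2\int_0^t\zeta(\varpi(s)/\delta')^2\,\ud s,\qquad\varpi(s)=|y+2(s-t)\eta|^2-4s^2 .
\]
The symbol vanishes unless $|\varpi(t)|\ge\delta$. It is bounded by the measure $\mu$ of the set $\{s\in[0,K]\mid|\varpi(s)|\le2\delta'\}$. If $\mu>0$, this set contains three points at mutual distance at least $\mu/3$. As $\varpi$ is a polynomial of degree at most two, Lagrange interpolation gives $|\varpi(t)|\le C\delta'/\mu^2$. The symbol is therefore at most $C(\delta'/\delta)^{1/2}$, and
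\[
 e_\delta(t)\le K\int_0^te(s)\,\ud s+C(\delta'/\delta)^{1/4}.
\]
Let $\delta'\to0$ and take the supremum over $\delta$. Gr\"onwall's inequality yields $e=0$.
\end{proof}

So far we have only used that $W$ is bounded. Its time dependence enters when we add up the shells. Fix a smooth radial function $Q$ with values in $[0,1]$, equal to zero for $|x|\le1/2$ and to one for $|x|\ge1$. Let $Q_R=Q(x/R)$ for $R\ge1$.

\begin{prop}\label{prop:noreturn}
For every $L>0$,
\[
 \omega(L,R):=\sup_{W\in\mathcal W}\ \sup_{0\le r\le t\le s\le K}\|\chi_LU_W(s,t)Q_RU_W(t,r)\chi_L\|\to0\qquad(R\to\infty).
\]
\end{prop}
\begin{proof}
Write $Y=U_W(s,t)Q_RU_W(t,r)$ and fix $\tau>0$. Suppose first that $t-r\le\tau$ and $s-t\le\tau$. We may then replace $U_W$ by the free propagator, with an error of at most $2K\tau$. Let $\vartheta$ be smooth, supported in $|y|<1/2$ and equal to one near zero. Then $\chi_L=\vartheta(x/R)\chi_L$ for large $R$. By convexity of the ball,
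\[
 \vartheta(y+2(s-t)\eta)\,Q(y)\,\vartheta(y-2(t-r)\eta)=0 .
\]
So~\eqref{eq:calc} with $N=R$ gives $\|\chi_LY\chi_L\|\le2K\tau+O(R^{-2})$.

In the remaining case we may assume $r=0$ and $t\ge\tau$, by transposition and by reversal and translation of time. All estimates below are uniform in $W$, $R$, $t$ and $s$.

We claim that $Y$ almost preserves $|D|$: for every $\kappa>1$ and $N>0$,
\begin{equation}\label{eq:diag}
 \|\one_{|D|\ge\kappa N}Y\one_{|D|\le N}\|+\|\one_{|D|\le N}Y\one_{|D|\ge\kappa N}\|\le C_\kappa/N .
\end{equation}
This property is stable under products, as one sees by inserting a cutoff at $\sqrt\kappa N$. It thus suffices to check it for each factor $Y_0$ of $Y$, and we may assume $N\ge1$. For a time-independent potential we have $[\Delta,U_W]=[W,U_W]$, and hence $\|[\Delta,U_W]\|\le2K^2$ for $W\in\mathcal W$. Also $\|[\Delta,Q_R]\one_{|D|\le N}\|\le CN$. So $Z=\one_{|D|\ge\kappa N}Y_0\one_{|D|\le N}$ satisfies
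\[
 \kappa^2N^2\|Z\|\le\|\Delta Z\|\le N^2\|Z\|+CN .
\]
The same holds with $Y_0^*$ in place of $Y_0$, and~\eqref{eq:diag} follows.

Take $0\le\phi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\phi(\cdot-j)=1$, and put
\[
 P_j=\phi(\eps^{-1}\log|D|-j),\qquad\Pi_j=\sum_{|k-j|\le2}P_k,\qquad N_j=\ue^{\eps j}.
\]
Then $\Pi_jP_j=P_j$, and $\Pi_j=\phi_\eps(D/N_j)$ with $\phi_\eps$ as in Lemma~\ref{lem:shell}. By~\eqref{eq:diag}, $\|(1-\Pi_j)YP_j\|\le C_\eps/N_j$. The operators $(1-\chi_{L+1})P_j\chi_L$ and $(1-\chi_{L+1})\Pi_j\chi_L$ obey the same bound, since the kernels of $P_j$ and $\Pi_j$ are rescaled Schwartz functions. For unit vectors $u,v$ supported in $|x|\le L$ we obtain
\begin{equation}\label{eq:shellsum}
 |\langle v,YP_ju\rangle|\le\omega_j\|\Pi_jv\|\,\|P_ju\|+C_\eps/N_j,\qquad\omega_j:=\sup_{W,R,t,s}\|\chi_{L+1}Y\Pi_j\chi_{L+1}\| .
\end{equation}

Let $\delta\le\tau^2$ and $N=N_j$. On the support of $\zeta_\delta(t)$ we have $|\log(|x|/2tN)|\le\delta/\tau^2$. As $Q_R$ is Lipschitz in $\log|x|$, uniformly in $R$, it differs there by at most $C\delta/\tau^2$ from a constant in $[0,1]$. Lemma~\ref{lem:shell} at time $t$ allows us to replace $Q_R$ by this constant in $\omega_j$. Then $Y$ becomes a multiple of $U_W(s,0)$. Since $\chi_{L+1}\zeta_\delta(s)=0$ for large $N$, Lemma~\ref{lem:shell} at time $s$ gives
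\[
 \limsup_{\eps\to0}\limsup_{j\to\infty}\omega_j\le C\delta/\tau^2 .
\]
As $\delta$ is arbitrary, the left side is zero.

We have $\sum_j\|P_ju\|^2\le1$ and $\sum_j\|\Pi_jv\|^2\le5$. Summing~\eqref{eq:shellsum}, we can thus choose $\eps$ and $j_0$ so that $P=\sum_{j\ge j_0}P_j$ satisfies $\|\chi_LYP\chi_L\|\le\tau$. The operator $(1-P)\chi_L$ is compact. By~\eqref{eq:tight}, $\|Q_RU_W(t,0)(1-P)\chi_L\|$ tends to zero uniformly as $R\to\infty$. Altogether $\limsup_R\omega(L,R)\le2K\tau$, and $\tau$ was arbitrary.
\end{proof}

Let $\mathcal A_K$ be the set of states $\psi_{W+V}(T)$ with $T\le K$, $W\in\mathcal W$, $\|V\|_{1,\infty}\le K$ and $\|(1-\chi_K)V\|_{1,\infty}\le1/3$. Since step functions are dense in the Bochner space, every state in Theorem~\ref{thm:meagre}(a) belongs to some $\mathcal A_K$. Part (a) is thus a consequence of the following lemma.

\begin{lemma}
The set $\mathcal A_K$ is nowhere dense in $\cS$.
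\end{lemma}
\begin{proof}
Suppose that $\phi$ is an interior point of its closure. Take $f\in\cS$ and let $f_n=f(\cdot-x_n)$ with $|x_n|\to\infty$. For some small $\eps>0$ there are $T_n,W_n,V_n$ as above whose solutions satisfy
\[
 \psi_n(T_n)=\sqrt{1-\eps^2}\,\phi+\eps f_n+o(1).
\]
Put $m(L)=\limsup_n\sup_{t\le T_n}\|(1-\chi_L)\psi_n(t)\|$ and $m=\lim_{L\to\infty}m(L)$. With $U=U_{W_n}$, we write Duhamel's formula from both ends:
\begin{align*}
 \psi_n(t)&=U(t,0)\psi_0-\ui\int_0^tU(t,r)V_n(r)\psi_n(r)\,\ud r\\
 &=U(t,T_n)\psi_n(T_n)+\ui\int_t^{T_n}U(t,s)V_n(s)\psi_n(s)\,\ud s .
\end{align*}
Let $L\ge K$, and insert $\chi_L+(1-\chi_L)$ to the right of each propagator. The first line becomes $u+u'$ and the second $v+v'$, where the primed terms contain $1-\chi_L$. Then $|\langle v,Q_Ru\rangle|\le(1+K)^2\omega(L,R)$ and, uniformly in $t$,
\[
 \|u'\|+\|v'\|\le\|(1-\chi_L)\psi_0\|+\|(1-\chi_L)\phi\|+\eps+\tfrac13m(L)+o(1).
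\]
Since $u-v=v'-u'$, we have
\[
 \|Q_R^{1/2}(u+v)\|^2=\|Q_R^{1/2}(u'-v')\|^2+4\operatorname{Re}\langle v,Q_Ru\rangle .
\]
Together with $2\psi_n(t)=(u+v)+(u'+v')$, this gives
\[
 \|(1-\chi_R)\psi_n(t)\|\le\|u'\|+\|v'\|+(1+K)\,\omega(L,R)^{1/2}.
\]
Let $n$, then $R$, and then $L$ tend to infinity. By Proposition~\ref{prop:noreturn} we get $m\le\eps+m/3$, that is, $m\le3\eps/2$.

Now take $t=T_n$. The set $\mathcal W$ is invariant under spatial translations, so~\eqref{eq:tight} implies $\sup_r\|\chi_LU(r,T_n)f_n\|\to0$. Hence $\langle f_n,u\rangle\to0$, and
\[
 \eps=\lim_n|\langle f_n,\psi_n(T_n)\rangle|\le\limsup_n\|u'\|\le\|(1-\chi_L)\psi_0\|+\tfrac13m(L).
\]
As $L\to\infty$ this gives $\eps\le m/3\le\eps/2$, a contradiction.
\end{proof}

For part (b), suppose that the set is covered by countably many compact sets. The map $V\mapsto\psi_V(T)$ is continuous on the Banach space $L^1(I,L^\infty)$. By Baire's theorem, it sends some closed ball, with centre $V$ and radius $\gamma\in(0,1)$, into one of these sets, $\mathcal K$. Add $\gamma\tau^{-1}\one_{[T-\tau,T]}(t)h(x)$ to $V$, where $|h|\le1$, and let $\tau\to0$. As $\ue^{\ui(\tau\Delta-\gamma h)}\to\ue^{-\ui\gamma h}$ strongly, we find $\ue^{-\ui\gamma h}\psi_V(T)\in\mathcal K$. For $h=\operatorname{sgn}\sin(nx_1)$, these unit vectors converge weakly to $\psi_V(T)\cos\gamma$, whose norm is less than one. This contradicts the compactness of $\mathcal K$.

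For part (c), fix a ball $B$. The map $f\mapsto S(\cdot)f$ is compact from $L^2$ to $L^2(I\times B)$, being the adjoint of $\Gamma$ in Lemma~\ref{lem:lin} for $r=b=2$. So the functions $\one_{\{t>s\}}S(t)f$, with $s\in I$ and $\|f\|\le1$, form a pre-compact subset of $L^2(I\times B)$. Its closed convex hull $\mathcal K$ is compact. By Duhamel's formula, $\psi_V\in(1+R)\mathcal K$ if $\|V\|_{1,\infty}\le R$. The closure in $\mathcal D$ of the corresponding densities is therefore pre-compact in $L^1(I\times B)$.

No ball of $\mathcal D$ has this property. Given $\rho\in\mathcal D$, choose a probability density $\sigma$ with $\sigma-\rho\ne0$ in $L^1(I\times B)$. For $0<\eps<1$, the paths $\rho+\eps\sin^2(nt)(\sigma-\rho)\in\mathcal D$ are within $2\eps$ of $\rho$, and have no subsequence that converges in $L^1(I\times B)$. Taking the union over $R\in\N$, we see that the set in (c) is meagre.

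Finally, by Theorem~\ref{thm:control}, evaluation at $T$ maps this set onto the space of all probability densities. This is a complete metric space in which no ball is pre-compact, so it is not a countable union of compact sets. The proof of Theorem~\ref{thm:meagre} is complete.

\end{document}
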